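\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lel}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\aut}{{\rm Aut}(\lel)}
\newcommand{\Id}{{\rm Id}}

\begin{document}

\title{Lelek fan from an explicit projective Fra\"{i}ss\'{e} limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Barto\v{s}ov\'{a} and Kwiatkowska that the projective Fra\"{i}ss\'{e} limit of the finite rooted trees has the Lelek fan as its natural quotient. The proof consists in writing the limit down. Its points are the sequences in the lexicographically ordered Cantor set in which the initial term is smallest, with all sequences that start with zero identified. From this description we also derive the projective universality and ultrahomogeneity of the Lelek fan, and four properties of its homeomorphism group.
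\end{abstract}

\subjclass[2020]{54F15, 03C98, 03E15, 37B05}

\keywords{Lelek fan, projective Fra\"{i}ss\'{e} limit, homeomorphism group}

\maketitle

\section{Introduction}

\subsection{Lelek fan}
Let $C$ be a Cantor set. Collapsing $C\times\{0\}$ in $C\times[0,1]$ to a point $v$ produces the {\em Cantor fan} $F$. We call $t$ the {\em height} of $(c,t)$, write $s\cdot(c,t)=(c,st)$ for $s\in[0,1]$, and let $[v,y]=\{s\cdot y\colon s\in[0,1]\}$. Since $C$ is totally disconnected, a connected subset of $F\setminus\{v\}$ lies in a single segment. Hence $[v,y]$ is the only arc from $v$ to $y$, and $v$ is the only {\em ramification point} of $F$, that is, the only common end of three otherwise disjoint arcs.

A point of a continuum is an {\em endpoint} if it is an end of every arc that contains it. A subcontinuum of $F$ is a {\em Lelek fan} if it has more than one point and its endpoints are dense in it. The first example is due to Lelek \cite{L}. Bula--Oversteegen \cite{BO} and W.~Charatonik \cite{C} proved that all Lelek fans are homeomorphic.

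\subsection{Projective Fra\"{i}ss\'{e} limits}
We need the theory of Irwin--Solecki \cite{IS} for one binary relation only. A {\em structure} is a compact zero-dimensional metrizable space $A$ with a closed relation $R=R^A\subseteq A^2$. Its symmetrization is denoted by $R_S$. A continuous map $\phi\colon B\to A$ is a {\em homomorphism} if $(\phi\times\phi)(R^B)\subseteq R^A$. It is an {\em epimorphism} if it is onto and $(\phi\times\phi)(R^B)=R^A$. Bijective epimorphisms are {\em isomorphisms}. Epimorphisms are closed under composition, and if $p$ and $\theta p$ are epimorphisms, then so is $\theta$.

A family $\mathcal{G}$ of finite structures, countable up to isomorphism, is a {\em projective Fra\"{i}ss\'{e} family} if it has the following two properties.
\begin{itemize}
\item[(JPP)] Any two members of $\mathcal G$ are epimorphic images of one member.
\item[(AP)] For epimorphisms $\phi_i\colon B_i\to A$, $i=1,2$, between members of $\mathcal G$, there are $D\in\mathcal G$ and epimorphisms $\theta_i\colon D\to B_i$ with $\phi_1\theta_1=\phi_2\theta_2$.
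\end{itemize}
A structure $\mathbb{G}$ is a {\em projective Fra\"{i}ss\'{e} limit} of $\mathcal G$ if it has the following three.
\begin{itemize}
\item[(L1)] Every member of $\mathcal G$ is an epimorphic image of $\mathbb G$.
\item[(L2)] Every continuous map from $\mathbb G$ to a finite discrete space factors through an epimorphism onto a member of $\mathcal G$.
\item[(L3)] If $A\in\mathcal G$ and $\alpha,\beta\colon\mathbb G\to A$ are epimorphisms, then $\beta=\alpha h$ for some automorphism $h$ of $\mathbb G$.
\end{itemize}

\begin{theorem}[Irwin--Solecki, \cite{IS}]\label{is}
Any two projective Fra\"{i}ss\'{e} limits of a projective Fra\"{i}ss\'{e} family are isomorphic.
\end{theorem}

\subsection{Summary of results}
Barto\v{s}ov\'{a}--Kwiatkowska \cite{BK} showed that the finite rooted trees form a projective Fra\"{i}ss\'{e} family, that $R_S$ is an equivalence relation on its limit, and that the quotient is the Lelek fan. Our main purpose is to give a simpler proof of this result (Theorem \ref{main}). It occupies Subsection \ref{constr} and quotes nothing but Theorem~\ref{is}.

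In \cite{BK} the limit is obtained abstractly, and its quotient then has to be recognized. Separate arguments show that $R_S$ is transitive, that the quotient is connected, that a Fra\"{i}ss\'{e} sequence can be enlarged to a sequence approximating $F$, and that certain threads give endpoints. We go in the opposite direction. We define a structure for which all properties of the quotient are visible from the definition, and we show that it is the limit. This takes one lifting lemma (Lemma \ref{ext}), which also gives (JPP) and (AP).

The rest of the paper shows that the other results announced in the abstract of \cite{BK} follow quickly in this model. In Subsection \ref{pu} we prove projective universality and ultrahomogeneity among smooth fans. In Section \ref{group} we prove that the homeomorphism group of the Lelek fan
\begin{enumerate}
\item is totally disconnected (Proposition \ref{discon});
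\item is generated by each neighbourhood of the identity (Theorem \ref{gen});
\item has a dense conjugacy class (Theorem \ref{conj});
\item is simple (Theorem \ref{simple}).
\end{enumerate}

Several ingredients are known. It is classical to present a Lelek fan as the region under an upper semicontinuous function on the Cantor set; see \cite{AO}, and \cite{CDV} for a recent treatment. Binary expansions are used in \cite{BK} to present smooth fans as quotients of structures, and our branch-by-branch lifting is a one-sided form of the amalgamation argument given there. What we add is a particular function, the infimum of the coordinates, for which truncation of digits yields a Fra\"{i}ss\'{e} sequence. We have not found this description of the limit in the literature.

The Lelek fan is also a Fra\"{i}ss\'{e} limit in other categories. Kubi\'{s}--Kwiatkowska \cite{KK} use finite geometric fans with affine $1$-Lipschitz retractions. They obtain short proofs of uniqueness, of universality, and of almost homogeneity for affine $1$-Lipschitz maps. Barto\v{s}--Bice--Vignati \cite{BBV} use relations between finite graphs. These constructions concern different limits from the one in Theorem \ref{main}. Basso--Camerlo \cite{BC} develop a related projective Fra\"{i}ss\'{e} theory of fences.

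\section{Lelek fan as a quotient of an explicit limit}

\subsection{Construction of the limit}\label{constr}
Let $\T$ be the family of finite rooted trees, where $R(s,t)$ means that $t$ is equal to $s$ or is an immediate successor of $s$. Roots are denoted by $r$ and are least in the tree order. We write $[s,t]$ for the chain from $s$ to $t$. A {\em branch} is a maximal chain.

\begin{remark}\label{epi}
A homomorphism $\phi$ between trees preserves the order and maps $[r,s]$ onto $[\phi(r),\phi(s)]$. If it is onto, then $\phi(r)=r$, and the edge ending at $\phi(s)\neq r$ is the image of an edge of $[r,s]$. So a surjective homomorphism between trees is an epimorphism.
\end{remark}

\begin{theorem}[Barto\v{s}ov\'{a}--Kwiatkowska]\label{main}
The family $\T$ is a projective Fra\"{i}ss\'{e} family. On its limit, $R_S$ is an equivalence relation whose classes have one or two elements, and the quotient by $R_S$ is the Lelek fan.
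\end{theorem}

Let $K$ be the Cantor set of infinite binary sequences, ordered lexicographically, with least element $\bar0$ and greatest element $\bar1$. Let $\lambda\colon K\to[0,1]$ send a sequence to the number with these binary digits. This map is a continuous non-decreasing surjection. It identifies only the pairs $u0\bar1<u1\bar0$, where $u$ is a finite word.

From now on $C$ is the Cantor set of all sequences $c=(c_1,c_2,\ldots)$ of elements of $K$, and $\mu(c)=\inf_i\lambda(c_i)$. Define
\begin{align*}
\lel&=\{(c,x)\in C\times K\colon x\leq c_i \text{ for all } i\}\,\big/\,(C\times\{\bar0\}),\\
L&=\{(c,t)\in F\colon t\leq\mu(c)\}.
\end{align*}
Thus $\lel$ is a compact space, in which all pairs $(c,\bar0)$ represent one point. Let $\pi(c,x)=(c,\lambda(x))$, and put
\[
R^{\lel}\big((c,x),(d,y)\big)\iff \pi(c,x)=\pi(d,y)\ \text{ and }\ x\leq y.
\]
We first identify the quotient of $\lel$, and then show that $\lel$ is the limit of~$\T$.

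\begin{proposition}\label{quot}
The relation $R_S^{\lel}$ is an equivalence relation with classes of size at most two, $\pi$ induces a homeomorphism of $\lel/R_S^{\lel}$ onto $L$, and $L$ is a Lelek fan.
\end{proposition}

\begin{proof}
By definition, $R_S^{\lel}$ relates two points exactly when they lie in one fibre of $\pi$, and the fibres have at most two points. The map $\pi$ is continuous and takes values in $L$. It is onto $L$, because for $t\leq\mu(c)$ the least $x$ with $\lambda(x)=t$ satisfies $x\leq c_i$ for all $i$. By compactness it induces a homeomorphism. Being a compact union of segments issuing from $v$, the set $L$ is a continuum, and it is not a point.

If $\mu(c)>0$, then $e=(c,\mu(c))$ is an endpoint of $L$. Otherwise $e$ would lie strictly inside an arc of $L$ that misses $v$. Such an arc is contained in $\{c\}\times(0,\mu(c)]$, which is absurd.

Now take $(c,x)\in\lel$ with $x\neq\bar0$, and let $c^n$ be $c$ with its $n$-th term replaced by $x$. Then $\mu(c^n)=\lambda(x)>0$, so the points $(c^n,\lambda(x))$ are endpoints. They converge to $\pi(c,x)$. As $L\setminus\{v\}$ is dense in $L$, so are the endpoints.
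\end{proof}

For $n\geq1$ let $I_n=\{0,\ldots,2^n-1\}$, whose elements we also regard as binary words of length $n$. Let $x|n\in I_n$ consist of the first $n$ digits of $x\in K$. Define a tree
\[
T_n=\{(a,j)\colon a\in (I_n)^n,\ 0\leq j\leq\min a\},
\]
in which all pairs $(a,0)$ are identified and form the root, and $(a,j+1)$ is an immediate successor of $(a,j)$. It has one branch for each $a$ with $\min a>0$, and these branches meet only at the root. Truncation gives continuous maps
\[
p_n\colon\lel\to T_n,\qquad p_n(c,x)=\big((c_1|n,\ldots,c_n|n),\,x|n\big).
\]
For $m\geq n$ we have $p_n=p^m_np_m$, where $p^m_n(a,j)$ is obtained by dividing $a_1,\ldots,a_n$ and $j$ by $2^{m-n}$, rounding down, and discarding the other entries of $a$. For $a\in(I_n)^n$ we write $\hat a=(a_1\bar1,\ldots,a_n\bar1,\bar1,\bar1,\ldots)\in C$.

\begin{lemma}\label{trunc}
The space $\lel$ is a structure, and the following hold.
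\begin{enumerate}
\item Each $p_n$ is an epimorphism.
\item If $R(p_n\xi,p_n\eta)$ for infinitely many $n$, then $R(\xi,\eta)$. If $p_n\xi=p_n\eta$ for infinitely many $n$, then $\xi=\eta$.
\item Every continuous map from $\lel$ to a finite discrete space factors through $p_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\leq y$ and $\lambda(x)=\lambda(y)$, then $y|n-x|n\in\{0,1\}$. Hence $p_n$ preserves $R$. The vertex $(a,j)$ is the image of $(\hat a,j\bar0)$. The edge from $(a,j)$ to $(a,j+1)$ is the image of the related pair $(\hat a,j\bar1)$, $(\hat a,(j+1)\bar0)$.

(2) Let $\xi=(c,x)$ and $\eta=(d,y)$. Since $y|n-x|n\in\{0,1\}$ for infinitely many $n$, we have $x\leq y$ and $\lambda(x)=\lambda(y)$. If $x=\bar0$, then $y=\bar0$ and $\xi=\eta$. Otherwise, for infinitely many $n$, the vertices $p_n\xi$ and $p_n\eta$ are non-root vertices of one branch, which forces $c=d$. In both cases $R(\xi,\eta)$. The second assertion follows because $R^{\lel}$ is antisymmetric.

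By (1) and (2), the maps $p_n$ embed $\lel$ in $\prod_nT_n$, and $R^{\lel}$ is an intersection of clopen sets. So $\lel$ is a structure.

(3) For such a map $f$, the sets $\{(\xi,\eta)\colon p_n\xi=p_n\eta,\ f\xi\neq f\eta\}$ are compact, decreasing, and have empty intersection. So they are eventually empty.
\end{proof}

The next lemma is the heart of the proof. For large $m$, the branches of $T_m$ move so slowly over $T_n$ that they can be lifted to any given tree, and they are so numerous that the lifts can be made to cover it.

\begin{lemma}\label{ext}
Let $S,T\in\T$, and let $\alpha\colon\lel\to T$ and $\phi\colon S\to T$ be epimorphisms. Then $\alpha=\phi\beta$ for some epimorphism $\beta\colon\lel\to S$.
\end{lemma}

\begin{proof}
Write $\alpha=\theta p_n$. Let $N=|S|$, choose $m$ with $M=2^{m-n}\geq2N$, and let $\gamma=\theta p^m_n\colon T_m\to T$. It is enough to find a surjective homomorphism $\psi\colon T_m\to S$ with $\phi\psi=\gamma$, for then we take $\beta=\psi p_m$. Cut each branch of $T_m$, starting at the root, into {\em blocks} of $M$ consecutive vertices, the last block being possibly shorter. The epimorphism $\gamma$ is constant on blocks.

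To each branch $B$ of $T_m$, with last vertex $e_B$, we assign a target $s_B\in S$ such that $\phi(s_B)=\gamma(e_B)$. Enumerate $S$ as $\{s_i\colon N\leq i<2N\}$. For each $i$ pick $(a,j)\in T_n$ with $\theta(a,j)=\phi(s_i)$, and let $B_i$ be the branch indexed by
\[
(Ma_1+i,\ldots,Ma_n+i,\ Mj+i,\ldots,Mj+i)\in(I_m)^m.
\]
The least entry is $Mj+i$. So $p^m_n$ sends the last vertex of $B_i$ to $(a,j)$, and the last block of $B_i$ has exactly $i+1>N$ vertices. In particular the branches $B_i$ are distinct. Give $B_i$ the target $s_i$, and give every other branch $B$ any target in $\phi^{-1}(\gamma(e_B))$.

Now fix a branch $B$. Both $\gamma\restriction B$ and $\phi\restriction[r,s_B]$ are order-preserving maps onto the chain $[r,\gamma(e_B)]$. For $t$ in this chain, let $b_0<\dots<b_k$ and $u_0<\dots<u_l$ be their respective fibres over $t$, and set
\[
\psi(b_q)=u_{\min(q,l)}\qquad(0\leq q\leq k).
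\]
If $t\neq\gamma(e_B)$, the first fibre contains a full block, so $k\geq l$ and $\psi(b_k)=u_l$. Therefore $\psi$ preserves $R$ on the edges between consecutive fibres, as well as within fibres. If $B=B_i$, then $k\geq l$ also for $t=\gamma(e_B)$, so $\psi(e_B)=s_i$. On every branch $\psi(r)=r$. Hence these maps combine to a surjective homomorphism $\psi\colon T_m\to S$, and $\phi\psi=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{quot} and Theorem \ref{is}, it remains to check the five axioms for $\T$ and $\lel$. This is the usual formal argument. Lemma \ref{ext} with a one-point tree $T$ gives (L1), and Lemma \ref{trunc} gives (L2). For (JPP), factor epimorphisms from $\lel$ onto the two trees through one $p_n$. For (AP), lift an epimorphism $\lel\to A$ to $B_1$ and to $B_2$ by Lemma \ref{ext}, and write the lifts as $\theta_1p_n$ and $\theta_2p_n$. Then $\phi_1\theta_1=\phi_2\theta_2$, since $p_n$ is onto.

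For (L3), start with epimorphisms $\alpha_0,\beta_0\colon\lel\to A_0$ and go back and forth. Suppose that $\alpha_k,\beta_k\colon\lel\to A_k$ are given. If $k$ is even, write $\alpha_k=\theta_kp_n$ with $n>k$, put $A_{k+1}=T_n$ and $\alpha_{k+1}=p_n$, and use Lemma \ref{ext} to find an epimorphism $\beta_{k+1}$ with $\beta_k=\theta_k\beta_{k+1}$. If $k$ is odd, exchange the roles of the two letters. By compactness, $\alpha=(\alpha_k)$ and $\beta=(\beta_k)$ map $\lel$ onto $\varprojlim(A_k,\theta_k)$, which we equip with the coordinatewise relation. Each of the two sequences contains infinitely many $p_n$, so $\alpha$ and $\beta$ are isomorphisms by Lemma \ref{trunc}(2). The automorphism $h=\alpha^{-1}\beta$ satisfies $\beta_0=\alpha_0h$.
\end{proof}

\begin{remark}
The paper \cite{BK} also uses the subfamily $\mathcal F\subseteq\T$ of trees that ramify only at the root and have branches of equal length. Each $T_n$ is an epimorphic image of a member of $\mathcal F$: prolong the short branches, and send each new vertex to the old last vertex of its branch. This gives (JPP) and (AP) for $\mathcal F$ and, by Lemma \ref{ext}, also (L2). So $\lel$ is the limit of $\mathcal F$ as well.
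\end{remark}

\subsection{Projective universality and ultrahomogeneity}\label{pu}
Let $H(L)$ be the homeomorphism group of $L$, with the topology of uniform convergence, and let $\aut$ be the automorphism group of $\lel$. Each $h\in\aut$ induces $h^*\in H(L)$ with $h^*\pi=\pi h$.

A {\em fan} is an arcwise connected, hereditarily unicoherent continuum with exactly one ramification point. The {\em smooth} fans are precisely those that embed in $F$ (\cite{CC}, Proposition 4), and we regard them as subsets of $F$. A smooth fan $X$ then ramifies at $v$ and contains $[v,y]$ for every $y\in X$. A continuous surjection $f\colon L\to X$ is {\em monotone on segments} if $f(v)=v$ and $f([v,y])\subseteq[v,f(y)]$ for all $y\in L$.

\begin{theorem}[\cite{BK}]\label{uph}
Let $X$ be a smooth fan with a compatible metric~$d$.
\begin{enumerate}
\item There is a continuous surjection $L\to X$ that is monotone on segments.
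\item For any two such surjections $f_1,f_2$ and any $\epsilon>0$, there is $h\in\aut$ with $d(f_1(y),f_2h^*(y))<\epsilon$ for all $y\in L$.
\end{enumerate}
\end{theorem}

We will use the maps $e_m\colon T_m\to L$ given by $e_m(a,j)=(\hat a,j2^{-m})$. Note that $e_m(t)\in\pi(p_m^{-1}(t))$. By the definition of $p_m$, for any compatible metric on $L$,
\begin{equation}\label{mesh}
\max_{t\in T_m}{\rm diam}\,\pi(p_m^{-1}(t))\to0,\quad\text{and so}\quad e_mp_m\to\pi\ \text{ uniformly}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{uph}]
(1) Every non-empty compact metric space is a continuous image of the Cantor set. So there is a continuous $g\colon K\to X$ that maps the set of sequences beginning with $1$ onto $X$. Put
\[
f(c,t)=\min(1,2t)\cdot g(c_1).
\]
If $x$ begins with $1$, then $((x,x,\ldots),\frac12)$ belongs to $L$ and is sent to $g(x)$. Thus $f$ is onto, and it is plainly continuous and monotone on segments.

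(2) Given $k$ and a finite clopen partition $\mathcal V$ of $C$, divide $F$ into {\em cells}: the set of points of height at most $1/k$, and the sets $V\times(j/k,(j+1)/k]$ for $V\in\mathcal V$ and $1\leq j<k$. Choose $k$ and $\mathcal V$ so that the trace of every cell on $X$ has diameter less than $\epsilon/3$. Since $X$ is closed under moving towards $v$, the non-empty traces form a tree $A$ in the obvious way, and each of them has non-empty interior in $X$. Let $q\colon X\to A$ send a point to the trace containing it.

For large $m$, the maps $qf_ie_m\colon T_m\to A$ are surjective homomorphisms. They are onto because, by \eqref{mesh}, the set $e_m(T_m)$ eventually meets any given non-empty open subset of $L$. If $R(t,t')$, then $f_ie_m(t)\in[v,f_ie_m(t')]$. By uniform continuity, the heights of these two points differ by less than $1/k$ once $m$ is large. So their traces are $R$-related.

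Fix such an $m$ for which also $d(f_ie_mp_m\xi,f_i\pi\xi)<\epsilon/3$ for all $\xi\in\lel$ and $i=1,2$. By (L3), there is $h\in\aut$ with $qf_1e_mp_m=qf_2e_mp_mh$. The triangle inequality gives $d(f_1\pi\xi,f_2\pi h\xi)<\epsilon$ for all $\xi$.
\end{proof}

Every homeomorphism of $L$ fixes its only ramification point $v$, and is therefore monotone on segments. Taking $X=L$ and $f_2=\Id$, we obtain the following.

\begin{corollary}\label{dense}
Every continuous surjection $L\to L$ that is monotone on segments is a uniform limit of maps $h^*$ with $h\in\aut$. In particular, these maps are dense in $H(L)$.
\end{corollary}

\section{The homeomorphism group}\label{group}

All four results of this section were first proved in \cite{BK}. We fix a compatible metric on $L$ and write $d_{\sup}$ for the associated uniform distance.

\subsection{Connectivity properties}
The first proof is the one from \cite{BK}, included for completeness. Note that the endpoints of $L$ are exactly the points $(c,\mu(c))$ with $\mu(c)>0$, so distinct endpoints have distinct $C$-coordinates.

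\begin{proposition}\label{discon}
Any two elements of $H(L)$ are separated by a clopen set.
\end{proposition}

\begin{proof}
Two distinct homeomorphisms differ at some endpoint $e$. The map sending $f\in H(L)$ to the $C$-coordinate of the endpoint $f(e)$ is continuous and separates them, and $C$ is zero-dimensional.
\end{proof}

As in \cite{BK}, we prove the next theorem by joining two epimorphisms through small steps. Here we move half of the branches at a time.

\begin{theorem}\label{gen}
For every $\epsilon>0$, each element of $H(L)$ is a product of homeomorphisms $f$ with $d_{\sup}(f,\Id)<\epsilon$.
\end{theorem}

\begin{proof}
By Corollary \ref{dense}, it suffices to treat $h^*$ for $h\in\aut$. Choose $n$ such that the sets $\pi(p_n^{-1}(t))$ have diameter less than $\epsilon/2$. Two such sets meet when the corresponding vertices are $R_S$-related.

Divide the branches of $T_m$ into two halves according to the parity of $a_1$. For $m\geq2$, the map $p^m_{m-1}$ sends each half onto $T_{m-1}$. Hence for large $m$ we have $p_n=\alpha p_m$ and $p_nh=\beta p_m$, where $\alpha,\beta\colon T_m\to T_n$ map each half onto $T_n$. For root-preserving homomorphisms $\gamma,\delta\colon T_m\to T_n$, let $\langle\gamma,\delta\rangle$ equal $\gamma$ on the first half and $\delta$ on the second.

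Let $\rho\colon T_n\to T_n$ be the homomorphism that fixes $r$ and moves every other vertex one step towards $r$. Its $2^n$-th iterate is the constant map $r$. Letting one entry at a time run through the maps $\rho^k\alpha$ or $\rho^k\beta$, we pass
\[
\langle\alpha,\alpha\rangle\rightsquigarrow\langle\alpha,r\rangle\rightsquigarrow\langle\alpha,\beta\rangle\rightsquigarrow\langle r,\beta\rangle\rightsquigarrow\langle\beta,\beta\rangle .
\]
This gives homomorphisms $\alpha=\gamma_0,\ldots,\gamma_l=\beta$ such that consecutive ones are $R_S$-related at every vertex. All of them are onto, since one entry is always $\alpha$ or $\beta$. By (L3), $\gamma_ip_m=p_nh_i$ for some $h_i\in\aut$, and we may take $h_0=\Id$ and $h_l=h$. By the choice of $n$, we have $d_{\sup}(h_i^*,h_{i-1}^*)<\epsilon$. So the factors $(h_ih_{i-1}^{-1})^*$ are as required.
\end{proof}

\subsection{Conjugacy classes}
Call a closed set $W$ with $\{v\}\subsetneq W\subsetneq L$ a {\em wedge} if $W\setminus\{v\}$ is open in $L$. Then $W'=(L\setminus W)\cup\{v\}$ is a wedge too. A wedge is a union of segments issuing from $v$ and has dense endpoints. By the uniqueness of the Lelek fan \cite{BO,C}, it is homeomorphic to $L$, by a map that necessarily fixes $v$. Applying this to both $W$ and $W'$, we see that $H(L)$ acts transitively on wedges.

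For $n\geq0$, let $Z_n$ consist of $v$ and the points $(c,t)\in L$ such that $c_1$ begins with $0^n1$. These wedges cover $L$ and meet only at $v$, and the heights in $Z_n$ are at most $2^{-n}$.

\begin{remark}\label{glue}
If $\tau$ is a permutation of the indices and $g_n\colon Z_n\to Z_{\tau(n)}$ are homeomorphisms, then $\bigcup_ng_n\in H(L)$. Only continuity at $v$ is in question, and it holds because each neighbourhood of $v$ contains all but finitely many $Z_n$.
\end{remark}

Malicki \cite{M} has recently shown that $H(L)$ even has a comeager conjugacy class. A dense one can be exhibited directly.

\begin{theorem}\label{conj}
Some conjugacy class of $H(L)$ is dense.
\end{theorem}

\begin{proof}
Take a dense sequence $(f_n)$ in $H(L)$ and homeomorphisms $u_n\colon Z_n\to L$, and let $g=\bigcup_nu_n^{-1}f_nu_n\in H(L)$. Fix $n$, and extend $u_n$ to $u\colon L\to L$ by sending $Z_n'$ to $v$. Then $ug=f_nu$. By Corollary \ref{dense}, $u$ is a uniform limit of homeomorphisms $h_k$. Hence
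\[
d_{\sup}(h_kgh_k^{-1},f_n)=d_{\sup}(h_kg,f_nh_k)\to d_{\sup}(ug,f_nu)=0.\qedhere
\]
\end{proof}

\subsection{Simplicity}
Like \cite{BK}, we follow Anderson \cite{A}, here combined with the double commutator trick that goes back to Higman \cite{H}. We write $[a,b]=aba^{-1}b^{-1}$, and say that a homeomorphism is {\em supported} on $W$ if it is the identity outside $W$.

\begin{theorem}\label{simple}
The only normal subgroups of $H(L)$ are $\{\Id\}$ and $H(L)$.
\end{theorem}

\begin{proof}
Every $h\neq\Id$ {\em displaces} some wedge $W$, in the sense that $W\cap h(W)=\{v\}$ and $W\cup h(W)\neq L$. Indeed, $h$ moves an endpoint $e$. Small disjoint clopen subsets of $C$ give wedges $U_1\ni e$ and $U_2\ni h(e)$ with $U_1\cap U_2=\{v\}$ and $U_1\cup U_2\neq L$. Take $W=U_1\cap h^{-1}(U_2)$.

Let $N$ be a normal subgroup containing some $h\neq\Id$, and let $h$ displace $W$. If $a$ and $b$ are supported on $W$, then $ha^{-1}h^{-1}$ commutes with $b$, so $[a,b]=[[a,h],b]\in N$. By transitivity, $N$ contains the commutator of any two elements supported on a common wedge.

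Next let $g$ be supported on $Z_1$. By Remark \ref{glue}, there is $s$ supported on $Z_0'$ that permutes $Z_1,Z_2,\ldots$ in a single two-sided infinite cycle. By the same remark, there is $a\in H(L)$ equal to $s^kgs^{-k}$ on $s^k(Z_1)$ for all $k\geq0$, and to the identity elsewhere. Then $g=[a,s]\in N$. By transitivity, $N$ contains every element supported on a wedge.

Finally, let $g\neq\Id$ be arbitrary, and let it displace a wedge $U$. Let $b$ equal $g$ on $U$, $g^{-1}$ on $g(U)$, and the identity elsewhere. Then $b$ is supported on the wedge $U\cup g(U)$, and $b^{-1}g$ is supported on $U'$. Hence $g\in N$.
\end{proof}

\end{document}
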